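\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\paragraph#1{\par\medskip\noindent{\it #1\hskip1em}}

\title[Stability of a vortex ring with a polar vortex]{Point Vortices on the Sphere:\\ A Short Proof of the Stability Criteria\\ for a Ring with a Polar Vortex}
\author{Claude}
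\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the criteria of Laurent-Polz, Montaldi and Roberts for the Lyapounov stability and spectral instability of a ring of identical point vortices on the sphere together with a polar vortex. The rotational symmetry is used to hold the polar vortex at the pole. This removes it from the calculation at the price of a rank-one term in the first Fourier mode, and the criteria are then read off from $2\times2$ matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability of a regular polygon of point vortices is a classical question, whose linear theory in the plane goes back to Thomson and Havelock \cite{Ha31}. On the sphere, where the equations of motion were given by Bogomolov \cite{B77}, the answer depends on the latitude of the polygon. The linear stability of such a ring was determined in \cite{PD93} and its nonlinear stability in \cite{BC03}. A ring of seven or more vortices is never stable, but it can be stabilized by a further vortex at a pole. Rings with polar vortices are studied in \cite{CMS03} and \cite{BS04}, and Sakajo \cite{Sa04} computes the spectrum when the polar vortices are held fixed.

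The subject of this paper is the theorem of Laurent-Polz, Montaldi and Roberts on a ring with one freely moving polar vortex \cite[Theorem 6.2]{LMR11}. It gives an explicit region of Lyapounov stability, larger than that of \cite{CMS03}, and a necessary and sufficient condition for spectral instability. The difficulty lies in the first Fourier mode of the ring, which is coupled both to the polar vortex and to the rotations of the sphere. In \cite{LMR11} this mode is treated by constructing a basis of the symplectic slice, computing the Hessian and the symplectic form in that basis, and finding the eigenvalues of a $4\times4$ matrix. The resulting computations are long, and only their outcome is printed. The block diagonalization has since been refined, for use in computer-assisted proofs, in \cite{CGGL23}.

Our proof lets the two complications cancel. There are two directions in which the polar vortex can move, and two in which the sphere can be tilted, so every nearby configuration can be rotated into one whose polar vortex is exactly at the pole. It is therefore enough to perturb the ring. For nonlinear stability we need a conserved function which is unchanged by this rotation, and we obtain one by replacing the vertical momentum in the augmented Hamiltonian by the length of the momentum. For linear stability we subtract the infinitesimal rotation which follows the polar vortex. In each case the result is the problem with a \emph{fixed} pole plus one term of rank one.

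The ingredients have earlier sources. The Fourier analysis of a ring, with its eigenvalues $\ell(n-\ell)$, is in \cite{Ha31}. Conformal coordinates, which split the Hamiltonian into a planar interaction and one-vortex terms, are used for a single ring in \cite{MT13,GA19}. Combining the energy with a function of the length of the momentum is an instance of the energy-Casimir method \cite{HMRW85}, which is applied to vortices on the sphere in \cite{Oh22}. Attaching the frame to one body is the heliocentric device of celestial mechanics, and our rank-one term plays the part of its `indirect term'. The stability criteria themselves are not new; what we contribute is the proof, which relies on none of the stability results just cited.

Section \ref{sec:theory} recalls the system and the two notions of stability, and Section \ref{sec:modes} contains the only Hessian of the Hamiltonian that has to be computed. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:Rp}. Sections \ref{sec:R} and \ref{sec:R2p} are not needed for it. They show that the other two theorems of \cite{LMR11}, on a single ring and on the higher modes of a ring with two polar vortices, follow from Section \ref{sec:modes} in a few lines. We do not revisit the bifurcations or the numerical studies of that paper.

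\paragraph{Notation}
The ring consists of $n\geq2$ vortices of unit strength, at co-latitude $\theta_0\in(0,\pi)$ and longitudes $\alpha_j=2\pi j/n$. We write
$$c=\cos\theta_0,\qquad s=\sin\theta_0,$$
and $[\,\cdot\,]$ for the integer part. The North pole is $\kk=(0,0,1)$, the group of rotations about $\kk$ is $\SO(2)$, and horizontal vectors are identified with complex numbers. As in \cite{LMR11}, the ring with no, one or two polar vortices is denoted $\CC_{nv}(R)$, $\CC_{nv}(R,p)$ or $\CC_{nv}(R,2p)$.

\section{Point vortices and stability theory}\label{sec:theory}

\subsection{Point vortices}
Distinct vortices $x_i\in S^2$ with non-zero strengths $\kappa_i$ move according to
\begin{equation}\label{eq:ode}
\dot x_i=\sum_{j\neq i}\kappa_j\,\frac{x_j\times x_i}{1-x_i\cdot x_j}.
\end{equation}
Equivalently $\kappa_i\dot x_i=\nabla_iH\times x_i$. The Hamiltonian $H$ and the momentum $\Phi$,
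$$H=-\sum_{i<j}\kappa_i\kappa_j\ln(1-x_i\cdot x_j),\qquad \Phi=\sum_i\kappa_ix_i,$$
are conserved, and the equations are $\SO(3)$-equivariant. We write $M=\Phi_1+\ii\Phi_2$ for the horizontal part of $\Phi$.

In the frame rotating about $\kk$ with angular velocity $\xi$, the Hamiltonian becomes $H_\xi=H-\xi\Phi_3$. Away from the poles we use Mercator coordinates $(u,\phi)$, in which a point has height $\tanh u$ and horizontal part $\ee^{\ii\phi}/\cosh u$. The equations for a vortex of unit strength in the rotating frame are then
\begin{equation}\label{eq:ham}
\dot u_j=-\cosh^2u_j\,\frac{\partial H_\xi}{\partial\phi_j},\qquad
\dot\phi_j=\cosh^2u_j\,\frac{\partial H_\xi}{\partial u_j}.
\end{equation}

\subsection{Stability of relative equilibria}
Let $x_e$ be a relative equilibrium, that is, an equilibrium in such a frame, with $\Phi(x_e)=\mu\kk$. It is \emph{Lyapounov stable modulo} a group $K$ if every neighbourhood of $K\cdot x_e$ contains an open neighbourhood of $x_e$ which is invariant under the flow. When $K$ is not mentioned it is $\SO(2)$ for $\mu\neq0$ and $\SO(3)$ for $\mu=0$. We use the following form of Dirichlet's criterion (compare \cite{Pa92}).

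\begin{lemma}\label{lem:dirichlet}
Let $G$ be $\SO(2)$ or $\SO(3)$, and let $F$ be a conserved $G$-invariant function, smooth near $x_e$. Suppose $x_e$ is a critical point of $F$, with Hessian positive definite on a complement to the tangent space of $G\cdot x_e$. Then $x_e$ is Lyapounov stable modulo $G_\mu=\{g\in G\mid \mu g\kk=\mu\kk\}$.
\end{lemma}

\begin{proof}
Near $G\cdot x_e$ we have $F\geq F(x_e)$, with equality only on that orbit. Since $\Phi(gx_e)=\mu g\kk$, the conserved function $E=F-F(x_e)+|\Phi-\mu\kk|^2$ vanishes on $G_\mu\cdot x_e$ and is positive at all other nearby points. Take a small compact neighbourhood of $G_\mu\cdot x_e$, and let $\varepsilon>0$ be the minimum of $E$ on its boundary. The points of the neighbourhood with $E<\varepsilon$ form the required invariant open set.
\end{proof}

Let $T$ be the tangent space to the phase space at $x_e$, and let $L:T\to T$ be the linearization of the equations in the rotating frame. Write $\eta\times x_e\in T$ for the infinitesimal rotation of all the vortices about the vector $\eta$. The identity $\dot\Phi=-\xi\,\kk\times\Phi$, valid in the rotating frame, and equivariance give respectively
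\begin{equation}\label{eq:trivial}
\dd\Phi(Lw)=-\xi\,\kk\times\dd\Phi(w),\qquad
L(\eta\times x_e)=-\xi\,(\kk\times\eta)\times x_e.
\end{equation}
So $L$ induces a map $L_\NN$ on the symplectic slice $\NN=\ker\dd\Phi/(\mathfrak{so}(3)_\mu\cdot x_e)$. One calls $x_e$ \emph{spectrally} (or \emph{linearly}) \emph{unstable} if $L_\NN$ has an eigenvalue off the imaginary axis. We shall not need to construct $\NN$. Instead we use the space of tilts
$$\mathcal R=\{\eta\times x_e\mid\eta\ \text{horizontal}\},$$
which is $L$-invariant by \eqref{eq:trivial}.

\begin{lemma}\label{lem:spectrum}
The maps $L_\NN$ and $L$, and the map induced by $L$ on $T/\mathcal R$, have the same eigenvalues off the imaginary axis.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial}, the eigenvalues of $L$ on $T/\ker\dd\Phi$, on $\mathfrak{so}(3)_\mu\cdot x_e$ and on $\mathcal R$ all lie in $\{0,\pm\ii\xi\}$. These are the only ones lost in passing to $\NN$ or to $T/\mathcal R$.
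\end{proof}

\section{Fourier modes for a ring and a fixed pole}\label{sec:modes}

From now on $x_e$ is the ring $x_1,\dots,x_n$ together with a vortex $x_N$ of strength $\kappa$ at the North pole, so that $\mu=\kappa+nc$. Let $\Sigma$ be the set of nearby configurations with $x_N=\kk$. It has coordinates $(u_j,\phi_j)$, and $x_e$ is the point $u_j=u_0$, $\phi_j=\alpha_j$, where $\tanh u_0=c$ and $\cosh u_0=1/s$. On $T_{x_e}\Sigma$ we use the Fourier coefficients
$$U_\ell=\sum_{j=1}^n\ee^{\ii\ell\alpha_j}\,\delta u_j,\qquad
W_\ell=\ii\sum_{j=1}^n\ee^{\ii\ell\alpha_j}\,\delta\phi_j\qquad(0\leq\ell<n).$$
They satisfy $U_{n-\ell}=\overline U_\ell$ and $W_{n-\ell}=-\overline W_\ell$, with indices taken modulo $n$. For $0\leq\ell\leq[n/2]$, the \emph{mode} $\ell$ is the subspace on which only the coefficients of index $\ell$ and $n-\ell$ can be non-zero. Put
\begin{equation}\label{eq:m}
\xi=\frac{(n-1)c+\kappa(1+c)}{s^2},\qquad
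m=(n-1)(1+c^2)+\kappa(1+c)^2,\qquad \lambda_\ell=\ell(n-\ell).
\end{equation}
The largest of the $\lambda_\ell$ is $\lambda_{[n/2]}=[n^2/4]$.

\begin{proposition}\label{prop:ring}
The point $x_e$ is critical for $H_\xi|_\Sigma$, and the Hessian there is given by
\begin{equation}\label{eq:hess}
n\,\dd^2H_\xi|_\Sigma=\sum_{\ell=0}^{n-1}\Big((m-\lambda_\ell)|U_\ell|^2+\lambda_\ell|W_\ell|^2\Big).
\end{equation}
Along $\Sigma$, the equations \eqref{eq:ham} for the ring linearize to
\begin{equation}\label{eq:lin}
s^2\dot U_\ell=\ii\lambda_\ell W_\ell,\qquad s^2\dot W_\ell=\ii(m-\lambda_\ell)U_\ell.
\end{equation}
\end{proposition}

\begin{proof}
In Mercator coordinates,
$$1-x_j\cdot x_k=\frac{\cosh(u_j-u_k)-\cos(\phi_j-\phi_k)}{\cosh u_j\cosh u_k},\qquad
1-x_j\cdot\kk=\frac{\ee^{-u_j}}{\cosh u_j}.$$
Hence, up to a constant,
$$H_\xi|_\Sigma=-\sum_{j<k}\ln\big(\cosh(u_j-u_k)-\cos(\phi_j-\phi_k)\big)+\sum_jf(u_j),$$
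where $f(u)=(n-1+\kappa)\ln\cosh u+\kappa u-\xi\tanh u$. By \eqref{eq:m},
$$f'(u_0)=(n-1+\kappa)c+\kappa-\xi s^2=0,\qquad f''(u_0)=(n-1+\kappa)s^2+2c\,\xi s^2=m.$$
At $(v,\psi)=(0,\alpha)$ the function $-\ln(\cosh v-\cos\psi)$ has gradient $(0,-\cot\frac\alpha2)$ and Hessian $(\delta\psi^2-\delta v^2)/(1-\cos\alpha)$. The cotangents cancel in pairs around the ring, so $x_e$ is critical, and
$$\dd^2H_\xi|_\Sigma=\delta u\cdot(m-\Lambda)\,\delta u+\delta\phi\cdot\Lambda\,\delta\phi,\qquad
(\Lambda v)_j=\sum_{k\neq j}\frac{v_j-v_k}{1-\cos(\alpha_j-\alpha_k)}.$$
The matrix $\Lambda$ is symmetric and circulant. Its eigenvalue on $(\ee^{\ii\ell\alpha_j})_j$ is
$$\sum_{d=1}^{n-1}\frac{1-\cos\ell\alpha_d}{1-\cos\alpha_d}
=\sum_{d=1}^{n-1}\Big|\sum_{q=0}^{\ell-1}\ee^{\ii q\alpha_d}\Big|^2=n\ell-\ell^2=\lambda_\ell,$$
because by Parseval's identity the second sum becomes $n\ell$ when the term $d=0$ is included. This gives \eqref{eq:hess}. Finally \eqref{eq:ham} linearizes to $s^2\delta\dot u=-\Lambda\,\delta\phi$ and $s^2\delta\dot\phi=(m-\Lambda)\,\delta u$, which is \eqref{eq:lin}.
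\end{proof}

The eigenvalues of \eqref{eq:lin} on the mode $\ell$ are
\begin{equation}\label{eq:evs}
\pm\frac{1}{s^2}\sqrt{\lambda_\ell(\lambda_\ell-m)}.
\end{equation}

It remains to record the velocity of the polar vortex and the horizontal momentum. On $\Sigma$, equation \eqref{eq:ode} gives $\dot x_N=\Omega\times\kk$, where $\Omega$ is the horizontal part of $\sum_jx_j/(1-x_j\cdot\kk)$. Thus
$$\Omega=\sum_j\ee^{u_j+\ii\phi_j},\qquad M=\sum_j\frac{\ee^{\ii\phi_j}}{\cosh u_j}.$$
Both vanish at $x_e$, which is therefore a relative equilibrium with angular velocity $\xi$. As $\ee^{u_0}=(1+c)/s$, their differentials there are
\begin{equation}\label{eq:first}
\dd\Omega=\frac{1+c}{s}\,(U_1+W_1),\qquad \dd M=s\,(W_1-cU_1).
\end{equation}

\section{A single ring: $\CC_{nv}(R)$}\label{sec:R}

The following result of \cite{PD93,BC03} is Theorem 5.2 of \cite{LMR11}.

\begin{theorem}
A ring of $2$ or $3$ identical vortices is Lyapounov stable at every latitude, and a ring of $7$ or more is linearly unstable at every latitude. For $n=4,5,6$ the ring is Lyapounov stable if $\cos^2\theta_0$ is greater than $1/3$, $1/2$, $4/5$ respectively, and linearly unstable if it is smaller.
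\end{theorem}

\begin{proof}
Proposition \ref{prop:ring} applies with $\kappa=0$, and $\Sigma$ is now an open subset of the phase space. If $m>[n^2/4]$ then \eqref{eq:hess} is positive definite on $\{W_0=0\}$, so Lemma \ref{lem:dirichlet} applies to $H_\xi$ with $G=\SO(2)$. If $m<[n^2/4]$ then \eqref{eq:evs} is real and non-zero for $\ell=[n/2]$. Since $m=(n-1)(1+c^2)$, the thresholds for $c^2$ when $n=2,\dots,6$ are $0,0,\frac13,\frac12,\frac45$, while $m<2(n-1)\leq[n^2/4]$ for $n\geq7$.

This leaves $c=0$ with $n=2$ or $3$, where $\xi=\mu=0$. Then \eqref{eq:hess} is non-negative, and its kernel, parametrized by $W_0$ and $U_1$, has dimension $n$. This is also the dimension of $\SO(3)\cdot x_e$, so Lemma \ref{lem:dirichlet} applies to $H$ with $G=\SO(3)$.
\end{proof}

\section{A ring with one polar vortex: $\CC_{nv}(R,p)$}\label{sec:Rp}

In this section $n\geq3$ and $\mu\neq0$.

\subsection{Removing the polar vortex}
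A tilt $\eta\times x_e$ displaces the polar vortex by $\eta\times\kk$, so
$$T=T_{x_e}\Sigma\oplus\mathcal R,$$
and we identify $T/\mathcal R$ with $T_{x_e}\Sigma$. In place of $H_\xi$ we use the conserved and $\SO(3)$-invariant function
$$F=H-\xi\,\sign(\mu)\,|\Phi|.$$
The mode $1$ has complex coordinates $\ww=(U_1,W_1)^T$. Put
\begin{gather*}
r=\lambda_1=n-1,\qquad p=m-\lambda_1=rc^2+\kappa(1+c)^2,\\
h=\tfrac12n(1+c),\qquad t=\frac{n\xi s^2}{2\mu}=\frac{\frac12nrc+\kappa h}{\mu},
\end{gather*}
and define the real matrices
$$A=\begin{pmatrix}p&0\\0&r\end{pmatrix}-t\begin{pmatrix}c^2&-c\\-c&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&r\\p&0\end{pmatrix}-h\begin{pmatrix}1&1\\-c&-c\end{pmatrix}.$$

\begin{proposition}\label{prop:AB}
\textup{(a)} The point $x_e$ is critical for $F$. The form $n\,\dd^2F|_\Sigma$ is obtained from \eqref{eq:hess} by replacing the terms $\ell=1$ and $\ell=n-1$ by $2\,\overline{\ww}^TA\ww$.

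\noindent\textup{(b)} The linear system induced by $L$ on $T/\mathcal R$ is \eqref{eq:lin} on the modes $\ell\neq1$, and is $s^2\dot\ww=\ii B\ww$ on the mode $1$.
\end{proposition}

\begin{proof}
(a) Near $x_e$ we have $\sign(\mu)|\Phi|=\Phi_3\sqrt{1+|M|^2/\Phi_3^2}$, and $M(x_e)=0$. So
\begin{equation}\label{eq:F}
F=H_\xi-\frac{\xi}{2\mu}|M|^2+\text{terms of order three}.
\end{equation}
Hence $\dd F(x_e)$ vanishes on $T_{x_e}\Sigma$, and it vanishes on $\mathcal R$ by invariance. By \eqref{eq:first}, the second term of \eqref{eq:F} adds $-2t|W_1-cU_1|^2$ to \eqref{eq:hess}, in which the terms $\ell=1$ and $n-1$ sum to $2(p|U_1|^2+r|W_1|^2)$.

(b) Let $w\in T_{x_e}\Sigma$. The ring components of $Lw$ are given by \eqref{eq:lin}, and its polar component is $\eta\times\kk$ with $\eta=\dd\Omega(w)$. The representative of $Lw$ in $T_{x_e}\Sigma$ is therefore $Lw-\eta\times x_e$. The tilt $\eta\times x_e$ displaces the ring by
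$$\delta u_j=\frac1s\Im(\bar\eta\,\ee^{\ii\alpha_j}),\qquad
\delta\phi_j=-\frac cs\Re(\bar\eta\,\ee^{\ii\alpha_j}).$$
This displacement lies in the mode $1$. Since $\sum_j\ee^{2\ii\alpha_j}=0$, its coordinates are
$$\frac{\ii n\eta}{2s}\begin{pmatrix}1\\-c\end{pmatrix}
=\frac{\ii h}{s^2}\,(U_1+W_1)\begin{pmatrix}1\\-c\end{pmatrix},$$
where $U_1,W_1$ are those of $w$ and we have used \eqref{eq:first}. Subtracting this from \eqref{eq:lin} gives $B$.
\end{proof}

\subsection{Stability}

\begin{theorem}[{\cite[Theorem 6.2]{LMR11}}]\label{thm:main}
Let $x_e$ be a $\CC_{nv}(R,p)$ relative equilibrium with $n\geq4$ and $\mu=\kappa+nc\neq0$. Put
\begin{gather*}
a=(1+c)^2(nc-n+2),\qquad b=(n-1)\,c\,\big(ns^2+2(n-1)c\big),\\
\kappa_0=\frac{[(n-2)^2/4]-(n-1)c^2}{(1+c)^2}.
\end{gather*}
\textup{(i)} If $\kappa>\kappa_0$ and $\kappa\mu(a\kappa-b)<0$, then $x_e$ is Lyapounov stable.

\noindent\textup{(ii)} $x_e$ is spectrally unstable if and only if
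$$\kappa<\kappa_0\qquad\text{or}\qquad 8a\kappa>\big(ns^2+4(n-1)c\big)^2.$$
\end{theorem}

\begin{proof}
Since $[n^2/4]=[(n-2)^2/4]+n-1$, we have
\begin{equation}\label{eq:k0}
m-[n^2/4]=(1+c)^2(\kappa-\kappa_0).
\end{equation}
Next, $\tr B=-h(1-c)=-\frac12ns^2$. Using $2(h-r)=nc-n+2$,
\begin{align*}
\det B&=(h-r)p-rhc\\
&=\tfrac12a\kappa+\tfrac12rc\big((nc-n+2)c-n(1+c)\big)=\tfrac12(a\kappa-b).
\end{align*}
Finally $\det A=pr-t(p+rc^2)$. Using $\frac12n(p-rc^2)=\kappa h(1+c)$,
\begin{align*}
\mu\det A&=(\kappa+nc)\,pr-\big(\tfrac12nrc+\kappa h\big)(p+rc^2)\\
&=\kappa\big((r-h)p-rhc^2\big)+\tfrac12nrc\,(p-rc^2)=-\kappa\det B.
\end{align*}

(i) By \eqref{eq:k0} every $m-\lambda_\ell$ is positive, and in particular $p>0$. The quadratic form of $A$ thus takes the positive value $p+rc^2$ at $(1,c)$. Moreover $\det A=-\kappa(a\kappa-b)/(2\mu)>0$, so $A$ is positive definite. By Proposition \ref{prop:AB}(a), $\dd^2F$ is positive definite on the subspace $\{W_0=0\}$ of $T_{x_e}\Sigma$, which is a complement in $T$ to the tangent space of $\SO(3)\cdot x_e$. Lemma \ref{lem:dirichlet}, with $G=\SO(3)$, gives stability modulo $\SO(2)$.

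(ii) By Lemma \ref{lem:spectrum} and Proposition \ref{prop:AB}(b) we may examine the modes one at a time. By \eqref{eq:evs}, the mode $0$ has only zero eigenvalues, and one of the modes $2\leq\ell\leq[n/2]$ has an eigenvalue off the imaginary axis exactly when $m<[n^2/4]$, that is, when $\kappa<\kappa_0$. The eigenvalues of the mode $1$ are those of $\ii B/s^2$ and their conjugates. They leave the imaginary axis exactly when the real matrix $B$ has non-real eigenvalues, that is, when
$$D=4\big((\tr B)^2-4\det B\big)=n^2s^4+8b-8a\kappa=\big(ns^2+4(n-1)c\big)^2-8a\kappa$$
is negative.
\end{proof}

The energy-momentum test of \cite{Pa92,LMR11} asks whether $\dd^2H_\xi$ is definite on $\NN$. Nothing has been lost by using $F$ instead.

\begin{corollary}
For $n\geq4$ and $\mu\neq0$, the form $\dd^2H_\xi|_\NN$ is definite if and only if $\kappa>\kappa_0$ and $\kappa\mu(a\kappa-b)<0$.
\end{corollary}

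\begin{proof}
By \eqref{eq:F}, the Hessians of $H_\xi$ and $F$ agree on $\ker\dd\Phi$, and the latter has every $\eta\times x_e$ in its kernel. Since $\dd\Phi(\eta\times x_e)=\mu\,\eta\times\kk$, and $\dd\Phi_3=s^2U_0$ on $T_{x_e}\Sigma$,
$$\ker\dd\Phi\oplus\mathcal R=\ker\dd\Phi_3=\{w\in T_{x_e}\Sigma\mid U_0=0\}\oplus\mathcal R.$$
So $\dd^2H_\xi|_\NN$ is equivalent to $\dd^2F|_\Sigma$ with the mode $0$ deleted. As $\lambda_2>0$, this form can only be definite by being positive definite, which requires $m>[n^2/4]$ and $\det A>0$. The converse was shown in the proof of (i).
\end{proof}

\paragraph{Discussion of results}
\begin{itemize}
\item The identity $\mu\det A=-\kappa\det B$ accounts for the three factors in condition (i). The first mode can lose definiteness by an eigenvalue passing through zero ($a\kappa=b$), by a change of sign of the polar vorticity, or by a change of sign of the momentum.
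\item The eigenvalues of the first mode are $\pm\frac{\ii}{4}\big(n\pm\sqrt D/s^2\big)$. In particular the collision of eigenvalues at $D=0$ always takes place at $\pm\ii n/4$, whatever the latitude.
\item The matrix $B$ involves no division by $\mu$ or $\kappa$. The proof of (ii) therefore applies also when $\mu=0$ and, for the eigenvalues of $L$, when the polar vortex is a passive tracer.
\end{itemize}

\section{A ring with two polar vortices: $\CC_{nv}(R,2p)$}\label{sec:R2p}

Now let there be vortices of strengths $\kappa_N$ and $\kappa_S$ at the North and South poles. The following is Theorem 9.2 of \cite{LMR11}, with no restriction on $\mu$.

\begin{theorem}
Let $n\geq4$. If
$$\kappa_N(1+c)^2+\kappa_S(1-c)^2<[n^2/4]-(n-1)(1+c^2),$$
then the $\CC_{nv}(R,2p)$ relative equilibrium is linearly unstable. If the opposite strict inequality holds, then on the modes $\ell\geq2$ the Hessian of $H_\xi$ is positive definite and the eigenvalues of $L$ are imaginary.
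\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the configurations with both polar vortices at their poles, and take $\kappa=\kappa_N$ in Section \ref{sec:modes}. The South pole adds $\kappa_S(\ln\cosh u-u)$ to $f$. Proposition \ref{prop:ring} then holds with $-\kappa_S(1-c)$ added to $\xi s^2$ and $\kappa_S(1-c)^2$ added to $m$, and the inequality in the statement reads $m<[n^2/4]$. On $\Sigma$ the velocities of the polar vortices are $\pm\Omega_\pm\times\kk$, where $\Omega_\pm=\sum_j\ee^{\pm u_j+\ii\phi_j}$. These vanish at $x_e$, and their differentials involve only $U_1$ and $W_1$. Each mode $\ell\geq2$ is therefore $L$-invariant, and both claims follow from \eqref{eq:hess}, \eqref{eq:evs} and Lemma \ref{lem:spectrum}.
\end{proof}

\end{document}
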